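\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\newtheorem{Question}[The]{Question}
\newtheorem{Prob}[The]{Problem}
\newtheorem{Prop-Def}[The]{Proposition and Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\begin{center}
{\Large\bf Holomorphic Vector Fields on $\del\delbar$-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} If a compact K\"ahler manifold carries a holomorphic vector field with a finite non-empty set of zeros, its Hodge numbers $h^{p,q}$ vanish for $p\neq q$. This is a theorem of Carrell and Lieberman. We show that neither this theorem nor Frankel's theorem on circle actions follows from the $\del\delbar$-lemma. We construct a simply connected balanced $\del\delbar$-threefold with $h^{2,1}=1$ on which $\C^\star$ acts holomorphically with exactly eight fixed points. Three is the smallest possible dimension, and counterexamples follow in every higher one. The threefold is obtained from a complete rational variety by replacing a fixed elliptic curve with a Hopf surface, an operation which we prove preserves the Hodge decomposition. In the positive direction, we show that the Nishi--Matsumura theorem on actions of complex tori holds on every $\del\delbar$-manifold.}

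\vspace{2ex}

\section{Introduction}\label{section:introduction}

Let $X$ be a compact connected complex manifold. We will be concerned with the following property, isolated by Deligne, Griffiths, Morgan and Sullivan [7].

\begin{Def}
We call $X$ a {\bf $\del\delbar$-manifold} if every $d$-exact form on $X$ that is both $\del$-closed and $\delbar$-closed is $\del\delbar$-exact.
\end{Def}

Compact K\"ahler manifolds have this property, and so do the manifolds bimeromorphic to them, which make up Fujiki's class $\mathcal C$. Much of K\"ahler Hodge theory follows from it alone, including the Hodge decomposition, the Hodge symmetry and formality.

Another part of K\"ahler Hodge theory relates the cohomology of $X$ to its automorphisms. Suppose that $X$ is K\"ahler. The classical results are the following.

\begin{enumerate}
\item[(1)] (Frankel [8].) If $\C^\star$ acts holomorphically on $X$ with non-empty fixed set $F$, then $X$ and $F$ have the same total Betti number. Equivalently, the action of the circle is {\it equivariantly formal}. If $F$ is finite, the odd Betti numbers of $X$ vanish.

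\item[(2)] (Carrell--Lieberman [6].) If a holomorphic vector field on $X$ has a non-empty zero set $Z$, then $h^{p,q}(X)=0$ whenever $|p-q|>\dim Z$.

\item[(3)] (Sommese [22].) If $b_1(X)=0$, a connected solvable complex Lie group acting holomorphically on $X$ has a fixed point in every non-empty invariant compact subvariety.

\item[(4)] (Fujiki [10], Lieberman [16].) The kernel of the action of $\Aut^0(X)$ on the Albanese torus is a linear algebraic group. In particular, a compact complex torus in $\Aut^0(X)$ acts on the Albanese torus with finite kernel. In the algebraic case this is the theorem of Nishi and Matsumura.
\end{enumerate}

Fujiki [10, 11] developed this theory on manifolds of class $\mathcal C$. For torus actions, (2) can be derived from equivariant Hodge theory and localisation: see Teleman [24], Carrell--Kaveh--Puppe [5] and Lin [17]. These arguments combine the Hodge decomposition with equivariant formality, and the latter is obtained from the K\"ahler form. This leads to the question that we answer in this paper.

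\begin{Question}\label{Q:main}
Do the theorems of Frankel and of Carrell--Lieberman hold on every $\del\delbar$-manifold?
\end{Question}

We have not seen an answer conjectured in print, and we know of no earlier proof or counterexample.

\subsection{Overview of the results}

The answer is negative, even for a $\C^\star$-action with isolated fixed points. It stays negative if one also requires a {\it balanced} metric, namely a Hermitian metric $\omega$ with $d\omega^{n-1}=0$, where $n=\dim_\C X$.

\begin{The}\label{The:main}
There exists a simply connected, balanced {\bf $\del\delbar$-threefold} $X$ with a holomorphic $\C^\star$-action such that:
\begin{enumerate}
\item[(1)] the vector field generating the action has exactly {\bf eight zeros}, with weights
\[
\pm(1,1,1),\qquad \pm(-1,1,1),\qquad \pm(-1,1,2),\qquad \pm(-1,1,6);
\]
\item[(2)] the non-zero Hodge numbers of $X$ are
\[
h^{0,0}=h^{3,3}=1,\qquad h^{1,1}=h^{2,2}=4,\qquad h^{2,1}=h^{1,2}=1;
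\]
\item[(3)] $X$ contains an invariant Hopf surface on which the action has no fixed point.
\end{enumerate}
\end{The}

The total Betti number of $X$ is $12$. Thus the theorems of Frankel, Carrell--Lieberman and Sommese all fail on $X$. No example of smaller dimension exists, because a $\del\delbar$-surface has even first Betti number and is therefore K\"ahler (see e.g. [15]). In higher dimensions, the failure occurs arbitrarily far from the diagonal of the Hodge diamond.

\begin{Cor}\label{Cor:higher}
For every $n\geq 3$, there is a simply connected, balanced $\del\delbar$-manifold of dimension $n$ that has a holomorphic $\C^\star$-action with finite non-empty fixed set and satisfies $h^{2m,m}\neq 0$ for $m=\lfloor n/3\rfloor$.
\end{Cor}

The construction has two steps. In section \ref{section:examples} we build a smooth complete rational threefold $Y$ on which $\C^\star$ fixes eight points and one elliptic curve $E$. The curve accounts for $H^3(Y)$, as Frankel's theorem predicts. We then replace $E$ with a Hopf surface. This removes the fixed curve, but leaves $H^3$ unchanged.

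Surgeries that replace an elliptic curve with a Hopf surface go back to Kato [13] and Tsuji [25]. What we need, and prove in sections \ref{section:surgery} and \ref{section:numerical}, is their effect on Hodge theory. The term {\it admissible} refers to a normal form for a neighbourhood of the curve (Definition \ref{Def:admissible}).

\begin{The}\label{The:surgery}
Let $Y$ be a $\del\delbar$-threefold with $h^{p,0}(Y)=0$ for $p>0$. Let $E\subset Y$ be an admissible elliptic curve whose class in $H_2(Y,\Q)$ is non-zero. Then the threefold $X$ obtained from $Y$ by Hopf surgery along $E$ is a {\bf $\del\delbar$-manifold} with the same Hodge numbers as $Y$.
\end{The}

The closest earlier result that we know is due to Liu and Rao [18]. They obtained a $\del\delbar$-threefold containing a surface bimeromorphic to a Hopf surface, in their work on the bimeromorphic non-invariance of the $\del\delbar$-property. As in Friedman's study of Clemens manifolds [9], we verify the $\del\delbar$-property by first proving that the Fr\"olicher spectral sequence degenerates and then examining the Hodge filtration on $H^3$.

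In section \ref{section:positive} we show that part of statement (4) above does survive.

\begin{The}\label{The:Stein}
Let $X$ be a $\del\delbar$-manifold of any dimension. The identity component of the kernel of the action of $\Aut^0(X)$ on the Albanese torus is a {\bf Stein} group. In particular, a compact complex torus in $\Aut^0(X)$ acts on the Albanese torus with finite kernel.
\end{The}

We also show there that, on threefolds with $b_1=0$, the numbers $h^{2,1}=h^{1,2}$ are the only ones that can violate the Carrell--Lieberman theorem for a $\C^\star$-action with finite fixed set.

\section{Hopf surgery}\label{section:surgery}

In this section we define the surgery and prove the local lemma on which Theorem \ref{The:surgery} rests. Cohomology has complex coefficients unless otherwise stated.

\subsection{Preliminaries}

Let $F^pH^k(X)$ be the space of de Rham classes represented by closed forms all of whose components have holomorphic degree at least $p$. We will use the following criterion.

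\begin{The}[{[7, (5.21)]}]\label{The:DGMS}
A compact complex manifold $X$ is a $\del\delbar$-manifold if and only if its Fr\"olicher spectral sequence degenerates at $E_1$ and
\[
H^k(X)=F^pH^k(X)\oplus\overline{F^{k-p+1}H^k(X)}\qquad\mbox{for all } k,p.
\]
\end{The}

We now fix the local model. On $\C^3$ we use coordinates $(u,z)=(u,z_1,z_2)$, and we put
\[
t=u^2z_1z_2,\qquad B=\{|t|<\delta\}\subset\C^3
\]
for some $\delta>0$. The set $B$ is a Stein complete Reinhardt domain. Let $q,\alpha_1,\alpha_2$ be holomorphic functions on the disc $\{|t|<\delta\}$ such that, for some constants $c_0$ and $c_1$,
\begin{equation}\label{eqn:multipliers}
\alpha_1\alpha_2=q^2,\qquad 0<c_0\leq |q|,\,|\alpha_1|,\,|\alpha_2|\leq c_1<1.
\end{equation}
The map
\begin{equation}\label{eqn:g}
g(u,z_1,z_2)=\big(q(t)^{-1}u,\ \alpha_1(t)z_1,\ \alpha_2(t)z_2\big)
\end{equation}
preserves $t$, so it is an automorphism of $B$. It preserves the open subsets
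\[
B^*=B\cap\{u\neq0\},\qquad B'=B\cap\{z\neq0\},\qquad B^\circ=B^*\cap B'.
\]
By (\ref{eqn:multipliers}), the group $\langle g\rangle$ acts freely and properly discontinuously on each of them. We denote the respective quotients by $N$, $N'$ and $N^\circ$. Then
\[
E:=N\setminus N^\circ=\C^\star/q(0)^{\Z}
\]
is an elliptic curve, while
\[
\Sigma:=N'\setminus N^\circ=(\C^2\setminus\{0\})/(\alpha_1(0),\alpha_2(0))^{\Z}
\]
is a Hopf surface, diffeomorphic to $S^1\times S^3$.

\subsection{Definition of the surgery}

\begin{Def}\label{Def:admissible}
An elliptic curve in a complex threefold is {\bf admissible} if it has an open neighbourhood biholomorphic to a manifold $N$ as above, with the curve corresponding to $E$. We fix such an identification.
\end{Def}

\begin{Prop-Def}\label{Prop-Def:surgery}
Let $E$ be an admissible elliptic curve in a compact complex threefold $Y$. Then
\[
X:=(Y\setminus E)\cup_{N^\circ}N'
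\]
is a compact complex threefold. We say that it is obtained from $Y$ by {\bf Hopf surgery} along $E$, and we write $X^\circ:=X\setminus\Sigma=Y\setminus E$.
\end{Prop-Def}

\noindent{\it Proof.} Put $|z|=\max(|z_1|,|z_2|)$. A sequence in $N^\circ$ tends to $E$ if and only if it has representatives with $1\leq|u|\leq 1/c_0$ and $z\to0$. It tends to $\Sigma$ if and only if it has representatives with $1\leq |z|\leq 1/c_0$ and $u\to0$.

Start with representatives of the first kind, and apply to each the least power $g^{-m}$, $m\geq0$, that makes $|z|\geq1$. By (\ref{eqn:multipliers}) we have $m\to\infty$, and the new representatives are of the second kind. The converse is proved in the same way, with positive powers of $g$.

Hence the punctured neighbourhoods of $E$ and of $\Sigma$ in $N^\circ$ are the same. It follows that a point of $X^\circ$ can be separated from $\Sigma$, so $X$ is Hausdorff. It also follows that the complement of any open neighbourhood of $\Sigma$ in $X$ is compact. Since $\Sigma$ has a compact neighbourhood, $X$ is compact. \hfill$\Box$

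\subsection{Invariant polar parts}

The map $g$ expands $u$ and contracts $z$. This leaves room for very few invariant singularities along $\{u=0\}$ or $\{z=0\}$.

\begin{Lem}\label{Lem:polar}
Let $0\leq p\leq3$.
\begin{enumerate}
\item[(1)] Let $\gamma$ be a holomorphic $p$-form on $B^*$ such that $g^*\gamma-\gamma$ extends holomorphically to $B$. If $p\neq1$, then $\gamma$ extends holomorphically to $B$. If $p=1$, then $\gamma-\kappa\,du/u$ does for some $\kappa\in\C$.

\item[(2)] Let $\psi$ be a smooth, $g$-invariant, $\delbar$-closed $(p,1)$-form on $B'$. If $p=2$, assume that its integral over the unit sphere of the plane $\{u=0\}$ is zero. Then $\psi$ is $\delbar$-exact on $B'$.
\end{enumerate}
\end{Lem}

\noindent{\it Proof.} For $I\subset\{u,z_1,z_2\}$, let $\theta_I$ be the wedge product of the logarithmic differentials of the variables in $I$. A holomorphic form on $B\cap\{uz_1z_2\neq0\}$ has a Laurent expansion, converging locally uniformly, in the {\it monomials}
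\[
M=u^az_1^{b_1}z_2^{b_2}\,\theta_I.
\]
Such a monomial has a pole along $\{u=0\}$ exactly when $a<0$, or $a=0$ and $u\in I$. The same rule applies to $z_1$ and $z_2$.

We have $g^*(du/u)=du/u-(tq'/q)\,dt/t$, with similar formulae for $dz_j/z_j$, and $dt/t=2\,du/u+dz_1/z_1+dz_2/z_2$. Therefore
\begin{equation}\label{eqn:triangular}
g^*M=\mu(M)\,M+\sum_{j\geq1}\sum_{I'}c_{j,I'}\;u^{a+2j}z_1^{b_1+j}z_2^{b_2+j}\,\theta_{I'}
\end{equation}
for some constants $c_{j,I'}$, where
\[
\mu(M)=q(0)^{-a}\alpha_1(0)^{b_1}\alpha_2(0)^{b_2}.
\]
Laurent coefficients depend continuously on the form, so (\ref{eqn:triangular}) may be applied term by term.

\vspace{1ex}

$(1)$: The monomials of $\gamma$ without a pole along $\{u=0\}$ sum to a holomorphic form on $B$, which we subtract. Since $g^*(du/u)-du/u$ is holomorphic on $B$, we may also subtract the term in $du/u$ when $p=1$. We claim that nothing is left.

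Otherwise, choose a remaining monomial $M$ with the least exponent $b_1$. This is possible because $b_1\geq0$. By (\ref{eqn:triangular}), the coefficient of $M$ in $g^*\gamma-\gamma$ is $\mu(M)-1$ times its coefficient in $\gamma$. Hence $\mu(M)=1$. But $a\leq0$ and $b_1,b_2\geq0$, so $|\mu(M)|<1$ unless $a=b_1=b_2=0$. In that case $I=\{u\}$, because $M$ has a pole along $\{u=0\}$ and no other pole. So $M=du/u$, a contradiction.

\vspace{1ex}

$(2)$: Cover $B'$ by the $g$-invariant Stein open sets $B_j=B\cap\{z_j\neq0\}$. Then
\[
H^1(B',\Omega^p)=\Omega^p(B_1\cap B_2)\big/\big(\Omega^p(B_1)+\Omega^p(B_2)\big).
\]
Every class has a unique representative all of whose monomials have poles along both $\{z_1=0\}$ and $\{z_2=0\}$. Let $\gamma$ be this representative for the class of $\psi$.

Suppose that $\gamma\neq0$, and choose a monomial $M$ of $\gamma$ with the least exponent $a$. This is possible because $a\geq0$. The invariance of the class and (\ref{eqn:triangular}) give $\mu(M)=1$ again. This time $a\geq0$ and $b_1,b_2\leq0$, so $|\mu(M)|>1$ unless $a=b_1=b_2=0$. In that case $I=\{z_1,z_2\}$.

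Thus $p=2$, and $dz_1\wedge dz_2/(z_1z_2)$ occurs in $\gamma$ with a non-zero coefficient. This coefficient is the residue of the restricted class in $H^1(\C^2\setminus\{0\},\Omega^2)$. Under the Dolbeault isomorphism, the residue is a non-zero constant times the integral of $\psi$ over the unit sphere. This contradicts the hypothesis. \hfill$\Box$

\section{Numerical invariants and Hodge decomposition after surgery}\label{section:numerical}

Throughout this section, $Y$, $E$ and $X$ are as in Theorem \ref{The:surgery}. Since $Y$ is a $\del\delbar$-manifold without holomorphic forms of positive degree, we have $b_1(Y)=0$, $H^2(Y)=H^{1,1}(Y)$ and $h^{0,1}(Y)=h^{3,1}(Y)=0$.

\subsection{Betti numbers}

\begin{Lem}\label{Lem:topology}
The following statements hold.
\begin{enumerate}
\item[(1)] $X$ and $Y$ have the same Betti numbers. If $Y$ is simply connected, so is $X$.
\item[(2)] The restriction maps $H^3(X)\to H^3(X^\circ)$ and $H^3(Y)\to H^3(X^\circ)$ are injective.
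\item[(3)] The class of $\Sigma$ in $H^2(X)$ is non-zero, and the restriction map $H^3(X)\to H^3(\Sigma)$ is zero.
\end{enumerate}
\end{Lem}

\noindent{\it Proof.} As $E$ has real codimension $4$, the map $H^k(Y)\to H^k(X^\circ)$ is bijective for $k\leq2$ and injective for $k=3$. Moreover $\pi_1(X^\circ)=\pi_1(Y)$, and this group surjects onto $\pi_1(X)$. In particular $b_1(X)=0$. The Gysin sequence of $\Sigma$ reads
\[
0\to H^0(\Sigma)\to H^2(X)\to H^2(X^\circ)\xrightarrow{\ r\ }H^1(\Sigma)\to H^3(X)\to H^3(X^\circ).
\]

The space $H^1(\Sigma)$ is one-dimensional, and $r$ is given by integration over the boundary of a tube around a generating loop of $\Sigma$. We take the loop and the tube inside $\{z_2=0\}$, where $t=0$ and $g$ is linear. The boundary of the tube is then the image of
\[
(s,\vartheta)\longmapsto\big(\varepsilon e^{i\vartheta}q(0)^{-s},\ \alpha_1(0)^s,\ 0\big),\qquad 0\leq s\leq1,\quad 0\leq\vartheta\leq2\pi.
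\]
Shrinking the second coordinate to $0$ deforms this torus onto $E$ inside $Y$. So $r$ is, up to sign, integration over $E$, and it is surjective by hypothesis.

It follows that $b_2(X)=b_2(Y)$ and that the Gysin map $H^1(\Sigma)\to H^3(X)$ is zero. This proves $(2)$. It also proves $(3)$, since the Gysin map is the transpose of the restriction $H^3(X)\to H^3(\Sigma)$. Finally, $E$ and $\Sigma$ both have Euler characteristic zero. Hence $X$ and $Y$ have the same Euler characteristic, and Poincar\'e duality gives $b_3(X)=b_3(Y)$. \hfill$\Box$

\subsection{Hodge numbers}

We first describe a way of transferring forms from $X$ to $Y$. We use the same symbol for a form on $N$, $N'$ or $N^\circ$ and for its lift. Fix a smooth function $\rho$ on $Y$ that has compact support in $N$ and equals $1$ near $E$.

Suppose that $\chi$ is a smooth $(p,0)$-form on $B'$ for which
\[
\varphi:=g^*\chi-\chi
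\]
is holomorphic. Since $B\setminus B'$ has codimension $2$, the form $\varphi$ extends holomorphically to $B$. The action of $\langle g\rangle$ on $B^*$ is free and proper, so a partition of unity provides a smooth $(p,0)$-form $\chi_1$ on $B^*$ with
\begin{equation}\label{eqn:transfer}
g^*\chi_1-\chi_1=\varphi.
\end{equation}
The difference $\chi-\chi_1$ is $g$-invariant on $B^\circ$. Hence $\rho\,(\chi-\chi_1)$, extended by zero, is a smooth $(p,0)$-form on $X^\circ$.

\begin{Lem}\label{Lem:Dolbeault}
Let $p\in\{0,1,3\}$, and let $R_p:H^{p,1}_{\delbar}(X)\to H^{p,1}_{\delbar}(X^\circ)$ be the restriction map.
\begin{enumerate}
\item[(1)] The maps $R_0$ and $R_3$ are injective, and $\dim\ker R_1\leq1$.
\item[(2)] Every class in the image of $R_p$ is the restriction of a class in $H^{p,1}_{\delbar}(Y)$. When $p=1$, the latter can be chosen to have integral zero over $E$.
\end{enumerate}
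\end{Lem}

\noindent{\it Proof.} Let $\psi$ be a $\delbar$-closed $(p,1)$-form on $X$. By Lemma \ref{Lem:polar}(2), we have $\psi=\delbar\chi$ on $B'$. The form $\varphi=g^*\chi-\chi$ is holomorphic, so the above construction applies.

\vspace{1ex}

$(1)$: Suppose that $\psi=\delbar\zeta$ on $X^\circ$. Then $\gamma:=\zeta-\chi$ is holomorphic on $B^\circ$, and it extends to $B^*$ because $B^*\setminus B^\circ$ has codimension $2$. We have $g^*\gamma-\gamma=-\varphi$, so Lemma \ref{Lem:polar}(1) applies to $\gamma$.

If $p\neq1$, or if $p=1$ and $\kappa=0$, it shows that $\zeta=\chi+\gamma$ extends smoothly across $\Sigma$. Then $\psi$ is $\delbar$-exact on $X$. When $p=1$, any two classes in $\ker R_1$ have a non-trivial linear combination with $\kappa=0$, so they are linearly dependent.

\vspace{1ex}

$(2)$: The form $\psi_1:=\psi-\delbar\big(\rho\,(\chi-\chi_1)\big)$ on $X^\circ$ equals $\delbar\chi_1$ near $E$. By (\ref{eqn:transfer}), $\delbar\chi_1$ is $g$-invariant on $B^*$. So $\psi_1$ extends to a smooth $\delbar$-closed form on $Y$.

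Let $p=1$. We apply Stokes's theorem to a fundamental annulus for $E$ in the punctured line $\{z=0,\ u\neq0\}$, and obtain
\[
\int_E\psi_1=\pm\int_{\{|u|=1,\ z=0\}}(g^*\chi_1-\chi_1)=\pm\int_{\{|u|=1,\ z=0\}}\varphi=0.
\]
The last integral vanishes because $\varphi$ is holomorphic on the whole line $\{z=0\}$. \hfill$\Box$

\begin{Prop}\label{Prop:Hodge}
The threefolds $X$ and $Y$ have the same Hodge numbers, and the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$.
\end{Prop}

\noindent{\it Proof.} A holomorphic form on $X$ restricts to $Y\setminus E$ and then extends to $Y$. So $h^{p,0}(X)=0$ for $p>0$. Lemma \ref{Lem:Dolbeault} gives $h^{0,1}(X)=h^{3,1}(X)=0$. By Serre duality, the only Hodge numbers of $X$ that can be non-zero are therefore
\[
h^{0,0}=h^{3,3}=1,\qquad h^{1,1}=h^{2,2},\qquad h^{2,1}=h^{1,2}.
\]
Integration over $E$ is a non-zero linear form on $H^{1,1}(Y)$. The Fr\"olicher inequality and Lemmas \ref{Lem:Dolbeault} and \ref{Lem:topology} thus yield
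\[
b_2(X)\leq h^{1,1}(X)\leq 1+\big(h^{1,1}(Y)-1\big)=b_2(Y)=b_2(X).
\]
So $h^{1,1}(X)=b_2(X)$. Computing the Euler characteristic from the Hodge numbers and from the Betti numbers, we find $2h^{2,1}(X)=b_3(X)=b_3(Y)$. Both assertions follow. \hfill$\Box$

\subsection{The Hodge filtration in degree three}

\noindent{\it Proof of Theorem \ref{The:surgery}.} By Proposition \ref{Prop:Hodge}, only the second condition of Theorem \ref{The:DGMS} remains to be checked. In degree $2k$, we have $F^kH^{2k}(X)=H^{2k}(X)$ and $F^{k+1}H^{2k}(X)=0$, so the condition holds. The groups $H^1(X)$ and $H^5(X)$ vanish. In degree $3$, we have $F^1H^3(X)=H^3(X)$, $F^3H^3(X)=0$ and $2\dim F^2H^3(X)=b_3(X)$. It therefore suffices to prove that
\begin{equation}\label{eqn:opposed}
F^2H^3(X)\cap\overline{F^2H^3(X)}=0.
\end{equation}

Let $\Psi=\Psi^{3,0}+\Psi^{2,1}$ be a $d$-closed form on $X$. Its component $\Psi^{3,0}$ restricts to zero on $\Sigma$. By Lemma \ref{Lem:topology}(3), the integral of $\Psi^{2,1}$ over the unit sphere of $\{u=0\}$ is thus zero. Lemma \ref{Lem:polar}(2) gives a smooth $(2,0)$-form $\chi$ on $B'$ with $\Psi^{2,1}=\delbar\chi$.

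The form $\Psi-d\chi$ is closed of type $(3,0)$, so it is holomorphic and extends to $B$. It has a holomorphic primitive there, since $B$ is star-shaped. Adding this primitive to $\chi$, we may assume that $\Psi=d\chi$ on $B'$. Then $\varphi=g^*\chi-\chi$ is a closed holomorphic $2$-form.

Choose $\chi_1$ as in (\ref{eqn:transfer}). As $\varphi$ is closed, $d\chi_1$ is $g$-invariant. Hence
\[
\Psi-d\big(\rho\,(\chi-\chi_1)\big),
\]
which equals $d\chi_1$ near $E$, extends to a closed form on $Y$ with components of types $(3,0)$ and $(2,1)$.

By Lemma \ref{Lem:topology}(2), we may view $H^3(X)$ and $H^3(Y)$ as subspaces of $H^3(X^\circ)$, compatibly with conjugation. We have just shown that $F^2H^3(X)\subset F^2H^3(Y)$. Since $Y$ is a $\del\delbar$-manifold, $F^2H^3(Y)$ meets its conjugate only in $0$. This proves (\ref{eqn:opposed}). \hfill$\Box$

\subsection{Balanced metrics}

\begin{Prop}\label{Prop:balanced}
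If $Y$ is also projective, then $X$ is balanced.
\end{Prop}

\noindent{\it Proof.} By Michelsohn's criterion [20], it suffices to show that a positive current $T$ of bidegree $(1,1)$ on $X$ vanishes if it is the $(1,1)$-component of an exact current.

Embed $Y$ in a projective space $\Proj^m$, and let $x\in Y\setminus E$. A general linear subspace $\Lambda$ of codimension $2$ through $x$ misses the curve $E$. Average the currents $[h\Lambda]$, for $h\in U(m+1)$, against a smooth non-negative density that is positive at the identity and has small support. We obtain a smooth closed positive $(2,2)$-form that vanishes near $E$. Let $\Phi$ be its restriction to $Y$.

The form $\Phi$ is positive definite at $x$. Indeed, its value there is an average of the positive forms attached to the lines $T_xY\cap T_x\Lambda'$, where $\Lambda'$ runs through the subspaces near $\Lambda$ that meet $Y$ transversally at $x$. These lines fill a non-empty open subset of $\Proj(T_xY)$.

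Since $\Phi$ has compact support in $X^\circ$, it is also a closed form on $X$, and $\int_XT\wedge\Phi=0$. So $T$ vanishes near $x$. Thus $T$ is a positive $\del\delbar$-closed current supported on $\Sigma$. By Bassanelli's support theorem [2], $T=f\,[\Sigma]$ for a pluriharmonic function $f$ on $\Sigma$, which must be constant.

Now $T$ is $d$-closed and its Aeppli class is zero. On a $\del\delbar$-manifold, this makes $T$ $d$-exact. Lemma \ref{Lem:topology}(3) then gives $f=0$. \hfill$\Box$

\section{Counterexamples to the theorems of Frankel and Carrell--Lieberman}\label{section:examples}

We need a $\C^\star$-threefold whose fixed set consists of isolated points and one admissible elliptic curve. We will glue it from two halves, both lying over a singular rational elliptic surface.

\subsection{A pencil of cubics}

Let $C=\{F=0\}\subset\Proj^2$ be a smooth cubic, with a flex as origin, and put
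\[
(w_1,w_2,w_3)=(1,2,6).
\]
Choose general points $p_2,p_3\in C$, and define $p_1=-2p_2-6p_3$ by the group law. The three points are distinct, and the divisor $Z=\sum w_ip_i$ is cut out on $C$ by a cubic $G$.

No subdivisor of $Z$ is cut out by a line. Indeed, the sum of $ap_1+bp_2+cp_3$ in the group law is $(b-2a)p_2+(c-6a)p_3$, and these two coefficients cannot both vanish when $a+b+c=3$. So no member of the pencil spanned by $F$ and $G$ contains a line. All its members are therefore reduced and irreducible.

Let $S\subset\Proj^2\times\Proj^1$ be the total space of the pencil, and let $f:S\to\Proj^1$ be the projection. Near $p_i$, choose algebraic local coordinates $(x,y)$ on $\Proj^2$ with $C=\{y=0\}$. The base ideal of the pencil is then $(x^{w_i},y)$. Hence $S$ is the weighted blow-up of $\Proj^2$ at the points $p_i$, with weights $(1,w_i)$. It is a normal surface with singular points of types $A_1$ and $A_5$. The exceptional curves $e_i=\{p_i\}\times\Proj^1$ are sections of $f$, and each $w_ie_i$ is Cartier.

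We regard $C$ as a fibre of $f$. It lies in the smooth locus of $S$. If $H$ is the pull-back of a line, then $C\sim 3H-\sum w_ie_i$. From $C\cdot e_i=1$ we get $e_i^2=-1/w_i$. Consider the Weil divisor
\[
D:=H-e_1-e_2-e_3.
\]
Its multiple $6D$ is Cartier, and
\begin{equation}\label{eqn:intersections}
D\cdot C=0,\qquad D\cdot 2e_2=1.
\end{equation}

\begin{Lem}\label{Lem:involution}
There is an involution $\iota$ of $S$ such that $\iota^*D\sim C-D$.
\end{Lem}

\noindent{\it Proof.} The line bundle $L=\Oc_S(2e_2)$ has degree $2$ on the fibres of $f$, which are integral plane cubics. On each fibre it is therefore globally generated, with $h^0=2$ and $h^1=0$. So it defines a finite morphism of degree two
\[
\phi:S\longrightarrow\Proj(f_*L)
\]
onto a Hirzebruch surface, with $\phi^*\Oc(1)=L$. Since $S$ is normal, the covering involution $\iota$ is regular, and $D+\iota^*D=\phi^*\phi_*D$.

By (\ref{eqn:intersections}) and the projection formula, $\phi_*D$ has intersection number $0$ with a ruling and $1$ with $\Oc(1)$. It is thus linearly equivalent to a ruling, whose pull-back is a fibre of $f$. \hfill$\Box$

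\subsection{A rational threefold with one fixed elliptic curve}

For a $\Q$-Cartier Weil divisor $A$ on $S$, put
\[
\Tot(A)=\operatorname{Spec}_S\bigoplus_{j\geq0}\Oc_S(-jA),\qquad \Tot^\times(A)=\operatorname{Spec}_S\bigoplus_{j\in\Z}\Oc_S(-jA).
\]
Where $A$ is Cartier, $\Tot(A)$ is the total space of $\Oc_S(A)$. In general, $\Tot^\times(A)$ is the complement of the zero section $S$ in $\Tot(A)$. Both spaces carry a $\C^\star$-action along the fibres and depend only on the linear equivalence class of $A$. The space $\Tot^\times(-A)$ is $\Tot^\times(A)$ with the inverse action.

\vspace{1ex}

{\it The first half.} Let $\tau\in\C^\star$ act on $\Proj^3$ by
\[
\tau\cdot[x_0:x_1:x_2:x_3]=[\tau x_0:\tau x_1:\tau x_2:x_3].
\]
The fixed set consists of the plane $\Proj^2=\{x_3=0\}$ and of the point $o=[0:0:0:1]$, where the weights are $(1,1,1)$. The complement of $o$ is the total space of $\Oc_{\Proj^2}(1)$. Near $p_i$ we have coordinates $(s,x,y)$, where the fibre coordinate $s$ has weight $-1$.

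Let $P$ be the weighted blow-up of $\Proj^3$ at the three points $p_i$, with weights $(1,1,w_i)$ in these coordinates. It is a projective $\C^\star$-variety, and the strict transform of $\Proj^2$ is $S$. Over $p_i$ there are three standard charts.

The $x$-chart and the $y$-chart are affine over the two charts of $S$. Their functions of degree $j$ in $s$ are the products $s^jh$, where $j\geq0$ and $h$ is a function on the chart of $S$ with a pole of order at most $j$ along $e_i$. Hence these charts, together with the fibres of $\Oc_{\Proj^2}(1)$ over $\Proj^2\setminus\{p_1,p_2,p_3\}$, form an open subset of $P$ isomorphic to $\Tot(D)$. The only possible singular points of $P$ are the origins of the $y$-charts. They lie on $S\setminus C$.

The $s$-chart is smooth and disjoint from $S$. It has coordinates $(s,\,x/s,\,y/s^{w_i})$, of weights $(-1,1,w_i)$. So $P\setminus S$ is smooth and has exactly four fixed points, with weights
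\begin{equation}\label{eqn:weights}
(1,1,1),\qquad(-1,1,1),\qquad(-1,1,2),\qquad(-1,1,6).
\end{equation}

\vspace{1ex}

{\it The second half.} Let $\widehat P$ be the blow-up of $P$ along the curve $C\subset S$. We keep the name $S$ for the strict transform of $S$. Let $t$ be a local coordinate on $\Proj^1$ with $C=\{t=0\}$. Let $\Delta=\{|t|<\delta\}$ be a disc over which $f$ is smooth, and put $\mathcal L=\Oc_S(D)|_{f^{-1}(\Delta)}$. If $\ell$ is a local fibre coordinate on $\mathcal L$, we are blowing up the ideal $(\ell,t)$.

The chart with coordinate $\ell/t$ shows that $S$ has an open neighbourhood in $\widehat P$ isomorphic to $\Tot(D-C)$. The other chart, over $\Delta$, is
\begin{equation}\label{eqn:chart}
\{(\xi_1,\xi_2)\in\mathcal L\oplus\mathcal L^{-1}\ \mid\ \xi_1\xi_2=t\},\qquad \xi_1=\ell,\quad \xi_2=t/\ell.
\end{equation}
It is disjoint from $S$, and $(\xi_1,\xi_2)$ have weights $(-1,1)$. So $\widehat P\setminus S$ is smooth, and its fixed set consists of the four points (\ref{eqn:weights}) and of the elliptic curve
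\[
E:=\{\xi_1=\xi_2=0\}\simeq C.
\]

\vspace{1ex}

{\it The gluing.} Lemma \ref{Lem:involution} gives isomorphisms
\[
\Tot^\times(D-C)\simeq\Tot^\times(-\iota^*D)\simeq\Tot^\times(D),
\]
whose composite covers $\iota$ and inverts the action. We use it to define
\[
Y:=(\widehat P\setminus S)\cup(P\setminus S).
\]
The group $\C^\star$ acts on $Y$, by the given action on $\widehat P\setminus S$ and by the inverse action on $P\setminus S$.

\begin{Prop}\label{Prop:Y}
The space $Y$ is a smooth complete rational threefold. Its fixed set consists of $E$ and of eight points, with the weights listed in Theorem \ref{The:main}(1). Its Hodge numbers are those listed in Theorem \ref{The:main}(2). The curve $E$ is admissible and its class in $H_2(Y,\Q)$ is non-zero.
\end{Prop}

\noindent{\it Proof.} {\it Completeness.} A Hermitian metric on $\Oc_S(6D)$ defines a continuous proper function $\nu:\Tot(D)\to[0,\infty)$ that vanishes exactly on $S$. The pull-back by $\iota$ of the dual metric defines a similar function $\widehat\nu$ on $\Tot(D-C)$. On the overlap of the two halves, $\nu\widehat\nu=1$.

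Suppose that a sequence in the overlap converges to a point of one half outside the overlap. The corresponding function then tends to infinity, so the other one tends to zero. Hence the sequence has no limit in the other half. This shows that $Y$ is Hausdorff. It is the union of the compact sets $\widehat P\setminus\{\widehat\nu<1\}$ and $P\setminus\{\nu<1\}$. As the gluing is algebraic, $Y$ is a smooth complete variety. It is birational to $\Proj^3$, and its fixed set is as stated by construction.

\vspace{1ex}

{\it Hodge numbers.} By the theorems of Bia\l ynicki-Birula [3] and Sumihiro [23], $Y$ is a disjoint union of locally closed affine bundles over the components of its fixed set. The rank of each bundle is the number of positive weights. The Hodge--Deligne polynomial is additive, so
\begin{align*}
\sum_{p,q}(-1)^{p+q}h^{p,q}(Y)\,a^pb^q&=1+3ab+3a^2b^2+a^3b^3+ab(1-a)(1-b)\\
&=1+4ab-a^2b-ab^2+4a^2b^2+a^3b^3.
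\end{align*}

\vspace{1ex}

{\it The class of $E$.} In an affine open subset of $Y$, choose a hypersurface that passes through a point of $E$ and does not contain $E$. Its closure has positive intersection number with $E$.

\vspace{1ex}

{\it Admissibility.} We can write $f^{-1}(\Delta)$ as the quotient of $\C^\star\times\Delta$ by $(v,t)\mapsto(q(t)v,t)$, where $0<|q|<1$. By (\ref{eqn:intersections}), $\mathcal L$ has degree zero on the fibres. It is therefore given by a factor of automorphy $\lambda(t)$ independent of $v$. Multiplying $\lambda$ by a power of $q$ does not change the bundle, so we may assume that
\[
|q(0)|^{1/2}\leq|\lambda(0)|\leq|q(0)|^{-1/2}.
\]
The chart (\ref{eqn:chart}) becomes the quotient of $\{(v,\xi_1,\xi_2)\in\C^\star\times\C^2\mid|\xi_1\xi_2|<\delta\}$ by
\[
(v,\xi_1,\xi_2)\longmapsto\big(q(t)v,\ \lambda(t)\xi_1,\ \lambda(t)^{-1}\xi_2\big),\qquad t=\xi_1\xi_2.
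\]
In the coordinates
\begin{equation}\label{eqn:coordinates}
u=1/v,\qquad z_1=v\xi_1,\qquad z_2=v\xi_2,
\end{equation}
we have $t=u^2z_1z_2$. The domain is $B^*$, and the map is (\ref{eqn:g}) with $\alpha_1=q\lambda$ and $\alpha_2=q/\lambda$. Since $|\alpha_j(0)|\leq|q(0)|^{1/2}<1$, condition (\ref{eqn:multipliers}) holds once $\delta$ is small enough. \hfill$\Box$

\subsection{Case of dimension three}

\noindent{\it Proof of Theorem \ref{The:main}.} A smooth complete rational variety is simply connected, and it is a $\del\delbar$-manifold by [7]. Let $X$ be obtained from $Y$ by Hopf surgery along $E$. By Proposition \ref{Prop:Y}, Theorem \ref{The:surgery} and Lemma \ref{Lem:topology}, $X$ is a simply connected $\del\delbar$-threefold with the stated Hodge numbers.

In the coordinates (\ref{eqn:coordinates}), the action is
\[
\tau\cdot(u,z_1,z_2)=(u,\ \tau^{-1}z_1,\ \tau z_2).
\]
This formula defines an action on $B'$ that commutes with $g$. So the action on $X^\circ$ extends holomorphically to $X$ and preserves $\Sigma$. Its generator $-z_1\,\del/\del z_1+z_2\,\del/\del z_2$ has no zero on $B'$. The zeros on $X$ are therefore the eight isolated fixed points of $Y$. This proves $(1)$ and $(3)$.

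It remains to show that $X$ is balanced. Resolve the singularities of $\widehat P$ and the indeterminacy of the rational map $\widehat P\dashrightarrow Y$ by blow-ups with centres over $S$. We get a smooth projective rational threefold $\widetilde Y$, with a birational morphism to $Y$ that is an isomorphism over $\widehat P\setminus S$. Hopf surgery along $E\subset\widetilde Y$ produces a modification $\widetilde X\to X$, and $\widetilde X$ is balanced by Proposition \ref{Prop:balanced}. By the theorem of Alessandrini and Bassanelli [1], the existence of a balanced metric is a bimeromorphic invariant of compact complex manifolds. So $X$ is balanced. \hfill$\Box$

\subsection{Case of higher dimensions}

\noindent{\it Proof of Corollary \ref{Cor:higher}.} Take $X^m\times\Proj^{n-3m}$ with the diagonal action, where $\C^\star$ acts on the projective space with distinct weights. The fixed set is finite and non-empty, and products of balanced manifolds are balanced [20]. By the K\"unneth formulae, products of closed pure-type forms on the factors give bases of both the Dolbeault and the de Rham cohomology. Hence the product is a $\del\delbar$-manifold by Theorem \ref{The:DGMS}. Its Dolbeault group of bidegree $(2m,m)$ contains $H^{2,1}(X)^{\otimes m}\neq0$. \hfill$\Box$

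\section{Restrictions on the automorphisms of $\del\delbar$-manifolds}\label{section:positive}

In Theorem \ref{The:main}, one real direction of the complex flow generates a compact group and the other does not. When both directions lie in a compact group, the $\del\delbar$-property does suffice. The proof applies the formality argument of [7] to the complex used by Carrell and Lieberman in [6].

\begin{Prop}\label{Prop:compact-flow}
Let $X$ be a $\del\delbar$-manifold, and let $\xi\neq0$ be a holomorphic vector field whose complex flow is contained in a compact real torus $K\subset\Aut^0(X)$. Then there is a closed holomorphic $1$-form $\alpha$ with $\alpha(\xi)=1$.
\end{Prop}

\noindent{\it Proof.} The field $\xi$ has no zero (cf. [12]). Indeed, at a zero the linearised flow would be a bounded holomorphic representation of $\C$, hence trivial. The flow preserves a Riemannian metric, so it would be trivial on $X$.

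Let $A$ be the double complex of $K$-invariant forms. It satisfies the $\del\delbar$-lemma, by averaging. The contraction $i_\xi$ anticommutes with $\delbar$ because $\xi$ is holomorphic. On $A$ it also anticommutes with $\del$, because the Lie derivative along $\xi$ vanishes there. Grading by $q-p$, we obtain morphisms of complexes
\[
(A,\ \delbar+i_\xi)\longleftarrow(\ker\del,\ \delbar+i_\xi)\longrightarrow(H_\del(A),\ i_\xi).
\]
Filter the three complexes by the holomorphic degree. On the graded pieces $i_\xi$ disappears, and both arrows become quasi-isomorphisms by the $\del\delbar$-lemma. So both arrows are quasi-isomorphisms.

Choose a $K$-invariant $(1,0)$-form $\sigma$ with $\sigma(\xi)=1$. The wedge product with $\sigma$ is a contracting homotopy for $(A,i_\xi)$. Filtering by the antiholomorphic degree, we see that $(A,\delbar+i_\xi)$ is acyclic. Hence $(H_\del(A),i_\xi)$ is acyclic, and $1=i_\xi[\alpha]$ for some class $[\alpha]\in H^{1,0}_\del(A)$. By the $\del\delbar$-lemma, $\alpha$ can be chosen $d$-closed. \hfill$\Box$

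\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:Stein}.} Let $G$ be the identity component of the kernel. Its Lie algebra consists of the holomorphic vector fields annihilated by all holomorphic $1$-forms. Write the identity component of the centre of $G$ as $\C^r/\Gamma$, with $\Gamma$ discrete. The real span of $\Gamma$ is the Lie algebra of a compact torus, so by Proposition \ref{Prop:compact-flow} it contains no complex line. Hence $\C^r/\Gamma\simeq\C^a\times(\C^\star)^b$. By the theorem of Matsushima and Morimoto [19], a connected complex Lie group whose connected centre has this form is Stein. The last assertion follows, since a Stein manifold contains no compact complex torus of positive dimension. \hfill$\Box$

\vspace{2ex}

In dimension three, our example has the only shape available to it.

\begin{Prop}\label{Prop:threefolds}
Let $X$ be a $\del\delbar$-threefold with $b_1(X)=0$.
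\begin{enumerate}
\item[(1)] Every holomorphic vector field on $X$ has a zero.
\item[(2)] If $\C^\star$ acts holomorphically on $X$ with finite fixed set, then $h^{p,q}(X)=0$ for $p\neq q$, unless $\{p,q\}=\{1,2\}$.
\end{enumerate}
\end{Prop}

\noindent{\it Proof.} Contraction with a non-zero holomorphic vector field embeds $H^0(X,\Omega^3)$ in $H^0(X,\Omega^2)$. If such a field exists, the Hodge symmetry therefore gives
\[
\chi(X,\Oc_X)=1+h^{2,0}(X)-h^{3,0}(X)\geq1.
\]
A field without zeros would force all the Chern numbers to vanish (Bott [4]), and $\chi(X,\Oc_X)$ with them. This proves $(1)$.

In the situation of $(2)$, $\chi(X,\Oc_X)$ is the number of fixed points at which all the weights are positive (Kosniowski [14]). So there is such a point. Holomorphic forms embed in the de Rham cohomology and are thus $\C^\star$-invariant. In linearising coordinates at that point, an invariant holomorphic form of positive degree has zero Taylor series. Hence $h^{p,0}(X)=0$ for $p>0$. The Hodge symmetry and Serre duality [21] give the rest. \hfill$\Box$

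\vspace{2ex}

Part $(1)$ holds in every dimension on K\"ahler manifolds [6]. Our surgery does not change $\chi(X,\Oc_X)$, so it cannot remove the last zeros from our examples, and we have not been able to decide the following.

\begin{Prob}
Does every holomorphic vector field on a $\del\delbar$-manifold of dimension at least four with $b_1=0$ have a zero?
\end{Prob}

\vspace{2ex}

\noindent{\bf References.}

\vspace{1ex}

{\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[1] L. Alessandrini and G. Bassanelli, {\it The class of compact balanced manifolds is invariant under modifications}, in: Complex Analysis and Geometry (Trento, 1993), Lecture Notes in Pure and Appl. Math. {\bf 173}, Dekker (1996), 1--17.

[2] G. Bassanelli, {\it A cut-off theorem for plurisubharmonic currents}, Forum Math. {\bf 6} (1994), 567--595.

[3] A. Bia\l ynicki-Birula, {\it Some theorems on actions of algebraic groups}, Ann. of Math. {\bf 98} (1973), 480--497.

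[4] R. Bott, {\it Vector fields and characteristic numbers}, Michigan Math. J. {\bf 14} (1967), 231--244.

[5] J. Carrell, K. Kaveh and V. Puppe, {\it Vector fields, torus actions and equivariant cohomology}, arXiv:math/0503004.

[6] J. Carrell and D. Lieberman, {\it Holomorphic vector fields and Kaehler manifolds}, Invent. Math. {\bf 21} (1973), 303--309.

[7] P. Deligne, Ph. Griffiths, J. Morgan and D. Sullivan, {\it Real homotopy theory of K\"ahler manifolds}, Invent. Math. {\bf 29} (1975), 245--274.

[8] T. Frankel, {\it Fixed points and torsion on K\"ahler manifolds}, Ann. of Math. {\bf 70} (1959), 1--8.

[9] R. Friedman, {\it The $\del\delbar$-lemma for general Clemens manifolds}, Pure Appl. Math. Q. {\bf 15} (2019), 1001--1028.

[10] A. Fujiki, {\it On automorphism groups of compact K\"ahler manifolds}, Invent. Math. {\bf 44} (1978), 225--258.

[11] A. Fujiki, {\it Fixed points of the actions on compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. {\bf 15} (1979), 797--826.

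[12] H. Ishida, {\it Complex manifolds with maximal torus actions}, arXiv:1302.0633.

[13] Ma. Kato, {\it Examples of simply connected compact complex 3-folds}, Tokyo J. Math. {\bf 5} (1982), 341--364.

[14] C. Kosniowski, {\it Applications of the holomorphic Lefschetz formula}, Bull. London Math. Soc. {\bf 2} (1970), 43--48.

[15] A. Lamari, {\it Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier (Grenoble) {\bf 49} (1999), 263--285.

[16] D. Lieberman, {\it Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. {\bf 670}, Springer (1978), 140--186.

[17] Y. Lin, {\it Generalized geometry, equivariant $\delbar\del$-lemma, and torus actions}, arXiv:math/0607401.

[18] W. Liu and S. Rao, {\it Bimeromorphic invariance of $\del\delbar$-property and blow-up formulae I: counterexamples and derived category approach}, arXiv:2609.23469.

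[19] Y. Matsushima and A. Morimoto, {\it Sur certains espaces fibr\'es holomorphes sur une vari\'et\'e de Stein}, Bull. Soc. Math. France {\bf 88} (1960), 137--155.

[20] M. L. Michelsohn, {\it On the existence of special metrics in complex geometry}, Acta Math. {\bf 149} (1982), 261--295.

[21] J.-P. Serre, {\it Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. {\bf 29} (1955), 9--26.

[22] A. J. Sommese, {\it Borel's fixed point theorem for Kaehler manifolds and an application}, Proc. Amer. Math. Soc. {\bf 41} (1973), 51--54.

[23] H. Sumihiro, {\it Equivariant completion}, J. Math. Kyoto Univ. {\bf 14} (1974), 1--28.

[24] C. Teleman, {\it The quantization conjecture revisited}, Ann. of Math. {\bf 152} (2000), 1--43.

[25] H. Tsuji, {\it Complex structures on $S^3\times S^3$}, T\^ohoku Math. J. {\bf 36} (1984), 351--376.

}

\end{document}
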